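\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoreminf}{Informal version of the main theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Leb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{The rate of exponential separation for typical self-similar sets with overlaps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

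\begin{document}
\maketitle

\begin{abstract}
The smallest distance $\Delta_n$ between cylinders of level $n$ is a basic quantity in the study of self-similar sets with overlaps. For $m$ maps with a common contraction ratio $\lambda$, the pigeonhole principle bounds it above by a multiple of $m^{-n}$. For typical parameters, transversality bounds it below by roughly $(m^2-m+1)^{-n}$.

We close this exponential gap for every $m\ge3$. For almost all parameters with $1/m<\lambda<0.668$, we prove that $\Delta_n^{1/n}\to(m^2-m+1)^{-1}$, and our new upper bound holds on the whole range $1/m<\lambda<1$. For $1/m<\lambda<0.668$ we also find the Hausdorff dimension of the set of parameters for which $\Delta_n$ falls below a given exponential rate infinitely often. The proofs combine a restricted projection theorem with a rationality criterion for integer power series. The case of two maps remains open.
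\end{abstract}

\section{Introduction}

Let $m\ge2$, $\lambda\in(0,1)$ and $t=(t_1,\dots,t_m)\in\R^m$. The maps $S_i(y)=\lambda y+t_i$ form a \emph{homogeneous iterated function system}, and we denote its attractor by $K$. Writing $S_u=S_{u_1}\circ\dots\circ S_{u_n}$, the \emph{separation} at level $n$ is
\[
\Delta_n=\Delta_n(\lambda,t)=\min\{|S_u(0)-S_v(0)| \mid u,v\in\{1,\dots,m\}^n,\ u\ne v\}.
\]
If the \emph{strong separation condition} holds, meaning that the sets $S_i(K)$ are disjoint, then $\Delta_n$ is comparable to $\lambda^n$. At the other extreme, $\Delta_n=0$ for some $n$ precisely when there is an \emph{exact overlap}. Our interest is in what happens between these extremes.

Hochman \cite{Hochman14} proved that the dimension of $K$ can only drop below its expected value if $\Delta_n$ decays super-exponentially. He also showed that such decay is confined to a parameter set of codimension at least one \cite{Hochman14,Hochman15}. Exponential separation has since become a standard hypothesis, for instance in Shmerkin's work on $L^q$ dimensions \cite{Shmerkin19}. Baker \cite{Baker21} and B\'ar\'any and K\"aenm\"aki \cite{BK21} found systems without exact overlaps for which $\Delta_n$ decays arbitrarily fast, and the recent proofs of the exact overlaps conjecture \cite{OpenAI,KK26} make no separation assumption. None of these results identifies the rate at which $\Delta_n$ decays for a typical system.

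We first recall the two standard estimates for this rate. The $m^n$ points $S_u(0)$ lie in a bounded interval, so $\Delta_n=O(m^{-n})$. For a bound in the other direction, put $D=m^2-m+1$. There are at most $D$ differences $t_i-t_j$, and hence at most $D^n$ differences $S_u(0)-S_v(0)$. Where transversality is available, each of these is smaller than $\rho$ on a parameter set of measure roughly $\rho$. The Borel--Cantelli lemma then shows that $\Delta_n$ is typically no smaller than about $D^{-n}$.

Benjamini and Solomyak \cite{BS09} raised the smallest gap problem for $m=2$, where these two bounds are $2^{-n}$ and $3^{-n}$. They proved the lower bound, and identified the unknown distribution of the exact overlap parameters as the obstacle to improving the upper bound. The same obstacle is present for every $m$: one needs exact overlaps to be well spread at the scale $D^{-n}$, which is far finer than the size $\lambda^n$ of a cylinder. For special digit sets, such as the four-map family studied by Baker in \cite{Baker23}, the problem reduces to rational approximation and Dirichlet's theorem is sharp. For general translations, that argument loses an exponential factor.

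In this article we determine the rate for all $m\ge3$. A precise statement is in Theorem \ref{thm:main}.

\begin{theoreminf}
Let $m\ge3$ and $D=m^2-m+1$, and consider contraction ratios $1/m<\lambda<0.668$.
\begin{itemize}
\item[(i)] For almost every $(\lambda,t)$, we have $\Delta_n=D^{-n+o(n)}$.
\item[(ii)] For $\tau\ge\log D$, the parameters with $\Delta_n\le e^{-\tau n}$ for infinitely many $n$ form a set of Hausdorff dimension $m+(\log D)/\tau$.
\end{itemize}
\end{theoreminf}

The number $0.668$ enters only through transversality. The new halves of both statements, namely the upper bound in (i) and the lower bound in (ii), are proved for all $1/m<\lambda<1$. We do not prove equality beyond $0.668$. Nor do we settle the two-map problem of \cite{BS09}, since our argument needs a translation parameter that cannot be normalised away.

In the $(\lambda,t_m)$-plane the exact overlaps form a family of curves, and the task is to show that very thin neighbourhoods of these curves cover almost all of the relevant region. The restricted projection theorem of Gan, Guo and Wang \cite{GGW} does this up to a small power loss, provided that the curves have bounded order of contact (see \cite{Zahl} for related estimates). We select such a family, at almost no cost in entropy, using a theorem of Cantor \cite{Cantor}. The power loss is then removed by orthogonality between curves of different slopes. Arguments of this kind appear in the work of Tsujii \cite{Tsujii} on solenoidal attractors and of Harris \cite{Harris} on lengths of projections. The last step is a density argument in the spirit of Mauldin and Simon \cite{MS98}.

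\section{Problem set-up and statement of results}

From now on $m\ge3$. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and set
\[
\A=\{e_i-e_j\mid 1\le i,j\le m\},\qquad \A'=\{e_i-e_j\mid 1\le i,j\le m-1\}.
\]
These sets have $D=m^2-m+1$ and $D'=m^2-3m+3$ elements, respectively. Observe that $D'\ge m$.

Let $\Sigma$ be the set of power series $f(x)$ whose coefficients, or \emph{digits}, belong to $\A$. Let $\Sigma_n\subset\Sigma$ consist of the polynomials of degree less than $n$. Define $\Sigma'$ and $\Sigma_n'$ in the same way from $\A'$. We write $[f]_i$ for the coefficient of $x^i$, and $f_1,\dots,f_m$ for the coordinates of $f$, which are series with coefficients in $\{0,\pm1\}$. In this notation,
\[
\Delta_n(\lambda,t)=\min\{|f(\lambda)\cdot t|\mid f\in\Sigma_n,\ f\ne0\}.
\]
Strong separation fails if and only if $v(\lambda)\cdot t=0$ for some $v\in\Sigma$ with $v(0)\ne0$. It always fails when $\lambda>1/m$, as the similarity dimension then exceeds $1$.

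\begin{definition}
For $\tau>0$, let
\[
W(\tau)=\{(\lambda,t)\in(0,1)\times\R^m\mid \Delta_n(\lambda,t)\le e^{-\tau n}\text{ for infinitely many }n\}.
\]
\end{definition}

Put $\bar\lambda=0.668$. Lebesgue measure is denoted by $\Leb$, and `almost every' always refers to it.

\begin{theorem}\label{thm:main}
Let $m\ge3$.
\begin{itemize}
\item[(1)] For almost every $(\lambda,t)\in(1/D,\bar\lambda)\times\R^m$, we have $\Delta_n\ge n^{-3}D^{-n}$ for all large $n$.
\item[(2)] For almost every $(\lambda,t)\in(1/D',1)\times\R^m$ at which strong separation fails,
\[
\limsup_{n\to\infty}\Delta_n^{1/n}\le \frac1D.
\]
\item[(3)] Let $\tau\ge\log D$, and let $V\subset(1/m,1)\times\R^m$ be open and non-empty. Then
\[
\dimH (W(\tau)\cap V)\ge m+\frac{\log D}{\tau},
\]
with equality if $V\subset(1/m,\bar\lambda)\times\R^m$.
\end{itemize}
\end{theorem}

The parameters with exact overlaps have dimension $m$, so part (3) is unchanged if they are removed. Parts (1) and (2) together show that only two rates are typical.

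\begin{corollary}
For almost every $(\lambda,t)\in(1/D',\bar\lambda)\times\R^m$, the limit of $\Delta_n^{1/n}$ exists. It equals $\lambda$ under strong separation, and $1/D$ otherwise. In particular, it equals $1/D$ almost everywhere in $(1/m,\bar\lambda)\times\R^m$.
\end{corollary}

The remaining sections are arranged as follows. Section \ref{sec:prels} collects the results that we quote, and adapts the restricted projection theorem to analytic functions. Section \ref{sec:upper} proves part (1) and the upper bound in part (3). Section \ref{sec:curves} selects the curves that are used in Section \ref{sec:typical} to prove part (2). The lower bound in part (3) is deduced in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prels}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$. Positive constants $c$ and $C$ may change from line to line. The supremum norm on an interval $J$ is denoted by $\|\cdot\|_J$.

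The first result follows from the absence of double zeros in $(0,\bar\lambda]$, due to Shmerkin and Solomyak \cite{SS06}, and the transversality lemma of Peres and Solomyak \cite{PS98}.

\begin{theorem}\label{thm:trans}
Let $[a,b]\subset(0,\bar\lambda]$. Then $\Leb\{\lambda\in[a,b]\mid |g(\lambda)|\le\rho\}\lesssim\rho$, uniformly over $\rho>0$ and over power series $g$ with coefficients in $\{0,\pm1\}$ and $g(0)\ne0$.
\end{theorem}

\begin{theorem}[Theorem 1.2 in \cite{Shmerkin14}]\label{thm:ac}
Fix $N$ distinct real numbers, and let $y_0,y_1,\dots$ be chosen independently and uniformly among them. The law of $\sum_i y_i\lambda^i$ is absolutely continuous for all $\lambda\in(1/N,1)$ outside a set of Hausdorff dimension zero.
\end{theorem}

\begin{theorem}[From \cite{Cantor}]\label{thm:cantor}
If a function of bounded characteristic in the unit disc has a Taylor series at $0$ with integer coefficients, then it is rational.
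\end{theorem}

Recall that a quotient of two functions in the Hardy space $H^2$ has bounded characteristic. We also need the following case of the mass transference principle for linear forms.

\begin{theorem}[Theorem 1 in \cite{AB18}]\label{thm:mtp}
Let $R_i\subset\R^m$ be hyperplanes, let $\Upsilon_i\to0$ be positive numbers, and let $0<\sigma<1$. Suppose that almost every point is within $\Upsilon_i^\sigma$ of $R_i$ for infinitely many $i$. Then the set of points within $\Upsilon_i$ of $R_i$ for infinitely many $i$ has infinite $\mathcal H^{m-1+\sigma}$ measure in every ball.
\end{theorem}

To state the projection theorem, identify $z\in\R^{q+1}$ with the polynomial $z(\theta)=\sum_{i=0}^q z_i\theta^i/i!$. Fix $1\le d\le q+1$, and let $V_\theta$ be the span of the vectors representing the functionals $z(\theta),\dots,z^{(d-1)}(\theta)$. Let $\Theta$ be an $r$-net of $[-1,1]$. For each $\theta\in\Theta$, tile $\R^{q+1}$ by boxes that have $d$ sides of length $r$ parallel to $V_\theta$, and all other sides of length $1$.

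\begin{theorem}[Theorem 2.1 in \cite{GGW}]\label{thm:ggw}
Let $0<\alpha<d$ and $\zeta>0$. Let $\mu$ be a non-zero finite measure on the unit ball with $\mu(B(z,u))\le\Lambda u^\alpha$ for all $z$ and $u$. Let $\mathcal W$ be a collection of boxes from the above tilings. If every point in the support of $\mu$ lies in at least $r^{\zeta-1}$ of them, then
\[
\#\mathcal W\gtrsim \mu(\R^{q+1})\Lambda^{-1}r^{-1-\alpha+C_q\sqrt\zeta}.
\]
Here $C_q$ depends only on $q$, and the implied constant only on $q,\alpha,\zeta$.
\end{theorem}

We will use this through the next lemma. For a function $F$, set $j^1_\lambda F=F(\lambda)$ and $j^2_\lambda F=(F(\lambda),F'(\lambda))$. Distances between such jets are measured in the maximum norm.

\begin{lemma}\label{lem:proj}
Fix a compact interval $I$ with a complex neighbourhood $U$, and numbers $M,\kappa\ge1$, $d\in\{1,2\}$, $\alpha\in(0,d)$ and $\eta>0$. There are $c,r_*>0$ with the following property.

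Let $0<r<r_*$ and $\Lambda\ge1$. Let $F$ be a random function with finitely many possible values, each holomorphic and bounded by $M$ on $U$, and real on $I$. Suppose that
\begin{equation}\label{eq:nonconc}
\PP(\|F-G\|_J\le u)\le\Lambda\,(u|J|^{-\kappa})^\alpha
\end{equation}
for all possible values $G$, all intervals $J\subset I$ and all $u\ge r$. Call $(\lambda,G)$ \emph{crowded} if $\PP(|j^d_\lambda F-j^d_\lambda G|\le r)>\Lambda r^{\alpha-\eta}$. Then
\[
\int_I\PP\big((\lambda,F)\text{ is crowded}\big)\dd\lambda\le r^c.
\]
\end{lemma}

\begin{proof}
Divide $I$ into equal intervals $J$ of length comparable to $r^{\eta/(4\kappa)}$. It suffices to bound the average over each $J$ by a positive power of $r$. Choose $q\ge2$, independent of $r$, so that $|J|^q\lesssim r$. Parametrise $J$ affinely by $\theta\in[-1,1]$, and let $z_G$ be the Taylor polynomial of $G$ of degree $q$ at $\theta=0$. By Cauchy's estimates, $z_G$ is within $O(r)$ of $G$ in $C^1[-1,1]$. After multiplication by a constant, we may assume that $|z_G|\le1/2$.

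Let $\mu$ be the law of $z_F$ convolved with the uniform probability measure on $B(0,r)$. Since $|J|^{-\kappa\alpha}\lesssim r^{-\eta/2}$, condition \eqref{eq:nonconc} gives
\[
\mu(B(z,u))\le\Lambda'u^\alpha\quad\text{for all }z\text{ and }u>0,\qquad\text{where }\Lambda'=C\Lambda r^{-\eta/2}.
\]
Say that a box is \emph{heavy} if its measure exceeds $\Lambda'r^{\alpha-\eta/4}$, and let $H_\theta$ be the union of the heavy boxes in the tiling for $\theta$. The total number of heavy boxes is $\lesssim r^{-1-\alpha+\eta/4}/\Lambda'$. Choose $\zeta>0$ with $C_q\sqrt\zeta\le\eta/8$. Apply Theorem \ref{thm:ggw} to the restrictions of $\mu$ to compact sets of points that lie in at least $r^{\zeta-1}$ heavy boxes. It shows that the set of all such points has measure $\lesssim r^{\eta/8}$. Consequently
\begin{equation}\label{eq:heavy}
r\sum_{\theta\in\Theta}\mu(H_\theta)\lesssim r^\zeta+r^{\eta/8}.
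\end{equation}

Now let $\lambda\in J$, and let $\theta\in\Theta$ be closest to the coordinate of $\lambda$. If $(\lambda,G)$ is crowded, then the $O(r)$-neighbourhood of $z_G+V_\theta^\perp$ has measure $\gtrsim\Lambda'r^{\alpha-\eta/2}$. Within the unit ball it meets $O(1)$ boxes, so for small $r$ one of these is heavy. Hence $B(z_G,r)$ is covered by \emph{neighbours} of a heavy box, that is, boxes meeting the unit ball whose projections to $V_\theta$ are within $O(r)$ of its projection. A heavy box has $O(1)$ neighbours, and those which are not heavy have smaller measure than it. The probability that $(\lambda,F)$ is crowded is therefore $\lesssim\mu(H_\theta)$. Averaging over $\lambda$ and using \eqref{eq:heavy} finishes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Here we bound the size of the parameter sets on which $\Delta_n$ is very small. It is enough to work in a box $\Omega=[a,b]\times[-R,R]^m$ with $1/D<a<b\le\bar\lambda$.

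Let $g\in\Sigma$ with $g(0)\ne0$, and choose $l$ with $g_l(0)\ne0$. Integrating first in $t_l$, and then applying Theorem \ref{thm:trans}, gives
\begin{equation}\label{eq:sublevel}
\Leb\{(\lambda,t)\in\Omega\mid|g(\lambda)\cdot t|\le\rho\}\lesssim\int_a^b\min\Big\{1,\frac{\rho}{|g_l(\lambda)|}\Big\}\dd\lambda\lesssim\rho\log(2+1/\rho).
\end{equation}
Each non-zero $f\in\Sigma_n$ has the form $x^ig$ with $i<n$, $g\in\Sigma_{n-i}$ and $g(0)\ne0$. On $\Omega$, the inequality $|f(\lambda)\cdot t|\le\psi$ implies $|g(\lambda)\cdot t|\le\psi a^{-i}$.

\subsection{The proof of Theorem \ref{thm:main} (1)}

Take $\psi=n^{-3}D^{-n}$. By \eqref{eq:sublevel}, and because $Da>1$,
\[
\Leb\{(\lambda,t)\in\Omega\mid\Delta_n\le\psi\}\lesssim n\sum_{i<n}D^{n-i}\psi a^{-i}\lesssim n^{-2}.
\]
The claim follows from the Borel--Cantelli lemma.

\subsection{The upper bound in Theorem \ref{thm:main} (3)}

There is nothing to prove if $\tau=\log D$, so let $(\log D)/\tau<\sigma<1$. Put $\rho=e^{-\tau n}a^{-i}$, which tends to $0$ with $n$, uniformly in $i<n$. The functions $g(\lambda)\cdot t$ are uniformly Lipschitz on $\Omega$. Thus \eqref{eq:sublevel} shows that $\{|g(\lambda)\cdot t|\le\rho\}\cap\Omega$ can be covered by $O(n\rho^{-m})$ cubes of side $\rho$. For every $N$ we obtain
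\[
\mathcal H^{m+\sigma}(W(\tau)\cap\Omega)\lesssim\sum_{n\ge N}n\sum_{i<n}D^{n-i}(e^{-\tau n}a^{-i})^\sigma\lesssim\sum_{n\ge N}nD^ne^{-\tau\sigma n}.
\]
The right-hand side tends to $0$ as $N\to\infty$, which gives the bound.

\section{Curves of exact overlaps}\label{sec:curves}

Fix $t_1,\dots,t_{m-1}$ linearly independent over $\Q$, and regard $s=t_m$ as a variable. For a vector-valued series $f$, put
\[
P_f=\sum_{i<m}t_if_i,\qquad Q_f=f_m,\qquad T_f=-P_f/Q_f.
\]
Where $Q_f(\lambda)\ne0$, the equation $f(\lambda)\cdot t=0$ describes the curve $s=T_f(\lambda)$. The difference of two such curves is
\begin{equation}\label{eq:wedge}
T_g-T_f=\frac{f\wedge g}{Q_fQ_g},\qquad\text{where }f\wedge g=P_fQ_g-P_gQ_f.
\end{equation}
Distinct words can define the same curve. The following lemma shows that such coincidences cost very little entropy, except near countably many curves.

\begin{lemma}\label{lem:code}
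Let $v\in\Sigma$ satisfy $v_m(0)\ne0$, and suppose that some ratio $v_i/v_m$ is not a rational function. For every $\eps\in(0,1)$ there are $B\ge1$ and $\C\subset\Sigma_B$ such that $\#\C\ge D^{(1-\eps)B}$ and the map $h\mapsto v\wedge h \bmod x^B$ is injective on $\C$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $B$ this map has a fibre in $\Sigma_B$ with at least $D^{\eps B}$ elements. Let $h$ be uniformly distributed on that fibre. By the independence of $t_1,\dots,t_{m-1}$, each of the series $v_ih_m-h_iv_m$ is non-random modulo $x^B$. For $0\le l<B$, consider the martingale differences
\[
M^l=\E\big(h\mid[h]_0,\dots,[h]_l\big)-\E\big(h\mid[h]_0,\dots,[h]_{l-1}\big).
\]
These are polynomials with coefficients in $\R^m$, divisible by $x^l$, and
\begin{equation}\label{eq:parallel}
v_iM^l_m\equiv M^l_iv_m\pmod{x^B}\qquad\text{for all }i<m.
\end{equation}
Let $\|\cdot\|$ be the $\ell^2$ norm of the coefficients. Orthogonality gives
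\begin{equation}\label{eq:total}
\sum_{l<B}\E\|M^l\|^2\le\E\|h\|^2\le2B.
\end{equation}

The entropies of the digits $[h]_l$, each conditioned on the earlier digits, add up to at least $\eps B\log D$. Each is at most $\log D$, so those with $l\le(1-\eps/2)B$ contribute at least $\frac12\eps B\log D$. A distribution on $\A$ with small variance has small entropy. Hence its entropy is always at most $\frac14\eps\log D$ plus $C_\eps$ times its variance. The expected conditional variance of $[h]_l$ is $\E|[M^l]_l|^2$, and so
\[
\sum_{l\le(1-\eps/2)B}\E|[M^l]_l|^2\ge c_\eps B.
\]
Comparing with \eqref{eq:total}, we find $l\le(1-\eps/2)B$ and a realisation of $M^l$ with $[M^l]_l\ne0$ and $\|M^l\|\le C_\eps|[M^l]_l|$.

The polynomial $x^{-l}M^l/|[M^l]_l|$ has norm at most $C_\eps$, its constant term is a unit vector, and it satisfies \eqref{eq:parallel} modulo $x^{B-l}$. As $B\to\infty$, a subsequence of these polynomials converges coefficientwise. The limit $u$ is non-zero, has coordinates in $H^2$, and satisfies $v_iu_m=u_iv_m$ for all $i<m$. This forces $u_m\ne0$, so $v_i/v_m=u_i/u_m$ has bounded characteristic. Its Taylor coefficients are integers because $v_m(0)=\pm1$. By Theorem \ref{thm:cantor} all these ratios are rational, which is a contradiction.
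\end{proof}

Fix $\eps\in(0,1/4)$ small enough that $D^{1-\eps}\ge D'$.

\begin{definition}\label{def:adm}
Let $w\in\Sigma_L$, let $\C\subset\Sigma_B$ with $B\le L$, and let $I=[a,b]\subset(0,1)$. We call these data \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] We have $w_m(0)\ne0$. Moreover, $|Q_f|$ is bounded away from zero on a complex neighbourhood of $I$, uniformly over $f\in\Sigma$ with $f\equiv w\pmod{x^L}$.
\item[(A2)] We have $\#\C\ge D^{(1-\eps)B}$, and $h\mapsto w\wedge h\bmod x^B$ is injective on $\C$.
\item[(A3)] There is $\alpha\in(1,2)$ with $D'a^\alpha\ge1$ and $b^\alpha<a$.
\end{itemize}
\end{definition}

By (A1), the corresponding functions $T_f$ are holomorphic and uniformly bounded near $I$. We now bound their order of contact.

\begin{lemma}\label{lem:contact}
For admissible data there is $\kappa\ge1$ with the following property. Let $f,g\in\Sigma$ be congruent to $w$ modulo $x^L$, with $g-f=x^{L+i}h$. Suppose that $h(0)$ is the difference of two distinct elements of $\A'$, or that $h\bmod x^B$ is the difference of two distinct elements of $\C$. Then
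\[
\|T_g-T_f\|_J\gtrsim a^i|J|^\kappa\qquad\text{for every interval }J\subset I.
\]
\end{lemma}

\begin{proof}
Put $Y=f\wedge h$, so that $T_g-T_f=x^{L+i}Y/(Q_fQ_g)$ by \eqref{eq:wedge}. We have $Y\equiv w\wedge h\pmod{x^B}$, and this residue is non-zero. In the first case this is because $Y(0)=-P_h(0)Q_w(0)\ne0$, and in the second it follows from (A2). The residue has finitely many possible values, and $[Y]_l=O(l+1)$. All such $Y$ therefore lie in a compact family of holomorphic functions on the unit disc which does not contain the zero function.

It follows that for some $\kappa$ we have $\max_{l\le\kappa}|Y^{(l)}(\lambda)|\gtrsim1$, uniformly in $Y$ and $\lambda\in I$. Indeed, otherwise some limit function would vanish to infinite order at a point of $I$. On an interval $J$, the Taylor polynomial of $Y$ of degree $\kappa$ thus has supremum $\gtrsim|J|^\kappa$, while the remainder is $O(|J|^{\kappa+1})$. This proves the claim for short $J$. For longer $J$, pass to a subinterval.
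\end{proof}

\section{Proof of Theorem \ref{thm:main} (2): Typical parameters}\label{sec:typical}

For $\gamma>0$, let $\mathcal G_\gamma$ be the Borel set of those $(\lambda,t)$ for which, for all large $n$, there is $f\in\Sigma_n$ with
\[
f(\lambda)\ne0\qquad\text{and}\qquad\operatorname{dist}(t,f(\lambda)^\perp)\le D^{-(1-\gamma)n}.
\]
On this set $\limsup\Delta_n^{1/n}\le D^{-(1-\gamma)}$. We will show that $\mathcal G_{3\eps}$ contains almost every parameter with $\lambda>1/D'$ at which strong separation fails. Part (2) then follows by letting $\eps\to0$ along a sequence.

Until Section \ref{sec:density}, we keep $t_1,\dots,t_{m-1}$, $\eps$ and a choice of admissible data fixed. Constants may depend on these, but not on $n$, on $\lambda$, or on the scale $r$ introduced below.

\subsection{Definition of the random curve}

For large $n$, put $k=\lfloor\eps n\rfloor$ and $N=\lfloor(n-L-k)/B\rfloor$. Choose $p\in\Sigma_k'$ and $h^0,\dots,h^{N-1}\in\C$ independently and uniformly, and let
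\[
f=w+x^Lp+x^{L+k}\sum_{l<N}x^{lB}h^l\in\Sigma_n.
\]
The digits of $p$ leave $Q_f$ unchanged, and they will control the coarse scales. The blocks $h^l$ supply the entropy. Let $k'=\lfloor k/10\rfloor$, and define the \emph{class} of $f$ to be
\[
f^*=w+x^L(p\bmod x^{k'}).
\]
We use three scales:
\begin{itemize}
\item $\delta=(\#\C)^{-N}$, which satisfies $D^{-n}\le\delta\lesssim D^{-(1-\eps)^2n}$;
\item $r_0$, the number in $(\frac12b^{k/3},b^{k/3}]$ for which $r_0/\delta$ is a power of $2$;
\item $\rho=n^2b^{k'}$.
\end{itemize}
For large $n$ we have $\delta<r_0\le\rho^3$. The $C^1(I)$ norm of $T_f-T_{f^*}$ is $O(nb^{k'})$, so
\begin{equation}\label{eq:class}
|j^2_\lambda T_f-j^2_\lambda T_{f^*}|\le\rho\qquad\text{for all }\lambda\in I.
\end{equation}

\subsection{Upper bounds to measures of rectangles}

The next lemma says that prescribing the slope of the curve, in addition to its height, gains an exponential factor.

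\begin{lemma}\label{lem:rect}
There is $c>0$ such that the following holds for all large $n$ and all $r\in[\delta,r_0]$. The pairs $(\lambda,f)$ can be divided into good and bad ones so that
\[
\int_I\PP\big((\lambda,f)\text{ is bad}\big)\dd\lambda\le e^{-cn},
\]
and so that for every $\lambda\in I$ and every rectangle $R=[y,y+r]\times[y',y'+\rho]$,
\[
\PP\big((\lambda,f)\text{ is good and }j^2_\lambda T_f\in R\big)\le e^{-cn}r.
\]
\end{lemma}

\begin{proof}
Let $g$ be a possible value of $f$, and let $J\subset I$ be an interval. We begin with two non-concentration estimates.

Suppose that $\|T_{f^*}-T_{g^*}\|_J\le u$. By Lemma \ref{lem:contact}, the words $f^*$ and $g^*$ agree at every position $L+i$ with $i<k'$ and $a^i\ge Cu|J|^{-\kappa}$. Each agreement has probability $1/D'\le a^\alpha$. Therefore
\begin{equation}\label{eq:coarse}
\PP(\|T_{f^*}-T_{g^*}\|_J\le u)\lesssim(u|J|^{-\kappa})^\alpha\qquad\text{for }u\ge a^{k'}.
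\end{equation}

Next suppose that $f^*=g^*$ and $\|T_f-T_g\|_J\le u$. By the same lemma, $f$ and $g$ agree on every digit of $p$, and on every block, that begins at a position $L+i$ with $a^i\ge Cu|J|^{-\kappa}$. A digit agrees with probability $1/D'\le a$, and a block with probability $1/\#\C\le a^B$. The probability that all the blocks agree is $\delta$. Thus
\begin{equation}\label{eq:fine}
\PP(\|T_f-T_g\|_J\le u\mid f^*=g^*)\lesssim a^{-k'}u|J|^{-\kappa}\qquad\text{for }u\ge\delta.
\end{equation}
As a probability is at most $1$, this implies \eqref{eq:nonconc} with $\Lambda=Ca^{-k'}$ and any exponent below $1$.

Let $\eta>0$ be small. Apply Lemma \ref{lem:proj} to $T_{f^*}$ with $d=2$ at scale $3\rho$, using \eqref{eq:coarse}. Apply it also to $T_f$ conditioned on each class, with $d=1$ and exponent $1-\eta$ at scale $r$, using \eqref{eq:fine}. Call $(\lambda,g)$ bad if it is crowded in either application. Since $\rho$ and $r$ are exponentially small in $n$, so is the measure of the bad pairs. For a good pair $(\lambda,g)$ we have
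\begin{align}
\PP(|j^2_\lambda T_{f^*}-j^2_\lambda T_{g^*}|\le3\rho)&\lesssim\rho^{\alpha-\eta},\label{eq:good1}\\
\PP(|T_f(\lambda)-T_g(\lambda)|\le r\mid f^*=g^*)&\lesssim a^{-k'}r^{1-2\eta}.\label{eq:good2}
\end{align}

Suppose that $R$ contains the jet of a good word. By \eqref{eq:class} and \eqref{eq:good1}, the classes of all the words with jets in $R$ have total probability $\lesssim\rho^{\alpha-\eta}$. By \eqref{eq:good2}, within any one class the good words with jets in $R$ have conditional probability $\lesssim a^{-k'}r^{1-2\eta}$. Using $\rho\ge r\ge D^{-n}$, the product of these bounds is at most
\[
r\cdot n^4\,(b^\alpha/a)^{k'}D^{3\eta n}.
\]
Now $b^\alpha<a$ by (A3), and $k'/n\to\eps/10$. The lemma follows on taking $\eta$ small enough.
\end{proof}

\subsection{From fine scales to coarse scales}

Let $\phi$ be a real Schwartz function with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Write $\phi_r(y)=r^{-1}\phi(y/r)$, and define
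\[
X_r(\lambda,s)=\E\,\phi_r(s-T_f(\lambda)).
\]
This function also depends on $n$. Let $S$ be a fixed bounded interval containing $T_g(I)$ for all $g\in\Sigma$ with $g\equiv w\pmod{x^L}$.

\begin{lemma}\label{lem:flat}
There is $c>0$ such that, for all large $n$ and all $r\in[\delta,r_0]$,
\[
\int_I\int_S|X_r-X_{2r}|\dd s\dd\lambda\lesssim e^{-cn}.
\]
\end{lemma}

\begin{proof}
Put $\psi=\phi-\phi_2$, so that $X_r-X_{2r}=\E\,\psi_r(s-T_f(\lambda))$. The function $\widehat\psi$ is supported on $1/2\le|\xi|\le2$. Let $\ell=r/\rho$. Fix $\lambda_0\in I$, write $(y_f,y_f')=j^2_{\lambda_0}T_f$, and let $\mathbf 1_f$ indicate that $(\lambda_0,f)$ is good. We replace each good curve by its tangent line, setting
\[
Z(u,s)=\E\big[\mathbf 1_f\,\psi_r(s-y_f-uy_f')\big].
\]
For $|u|\le\ell$, the curve and its tangent differ by $O(\ell^2)$, and $\ell^2/r=r/\rho^2\le\rho$. Hence
\begin{equation}\label{eq:linear}
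\int\big|(X_r-X_{2r})(\lambda_0+u,s)-Z(u,s)\big|\dd s\lesssim\rho+\PP\big((\lambda_0,f)\text{ is bad}\big).
\end{equation}

Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\widehat\chi$ supported in $[-1,1]$. Let $g$ be an independent copy of $f$. By Plancherel's theorem,
\[
\frac1\ell\iint\chi(u/\ell)|Z(u,s)|^2\dd s\dd u=\E\big[\mathbf 1_f\mathbf 1_g\,\Phi(y_f-y_g,\,y_f'-y_g')\big],
\]
where
\[
\Phi(y,y')=\frac1r\int|\widehat\psi(\xi)|^2\,\widehat\chi(\xi y'/\rho)\,e^{-2\pi i\xi y/r}\dd\xi.
\]
The supports of $\widehat\psi$ and $\widehat\chi$ show that $\Phi(y,y')=0$ if $|y'|>2\rho$. If $|y'|\le2\rho$, two integrations by parts give $|\Phi(y,y')|\lesssim r^{-1}(1+|y|/r)^{-2}$. For fixed $f$, cover the strip $|y_g'-y_f'|\le2\rho$ by $r\times\rho$ rectangles, and apply Lemma \ref{lem:rect} to each. This bounds the expectation by $O(e^{-cn})$.

Combining this with \eqref{eq:linear} and the Cauchy--Schwarz inequality, we get
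\[
\frac1\ell\int_{-\ell}^\ell\int_S|X_r-X_{2r}|(\lambda_0+u,s)\dd s\dd u\lesssim e^{-cn/2}+\rho+\PP\big((\lambda_0,f)\text{ is bad}\big).
\]
It remains to integrate over $\lambda_0\in I$ and use the first estimate of Lemma \ref{lem:rect}.
\end{proof}

Let $p^\infty\in\Sigma'$ have independent, uniformly distributed digits, and let $\nu_\lambda$ be the law of $P_{p^\infty}(\lambda)$. The $D'$ digit values are distinct. By Theorem \ref{thm:ac}, $\nu_\lambda$ is absolutely continuous for almost every $\lambda>1/D'$. For such $\lambda$, let $E_\lambda$ be a bounded set on which its density is positive, and off which the density vanishes almost everywhere. This set has positive measure, and it does not depend on the admissible data.

\begin{lemma}\label{lem:tube}
For almost every $\lambda\in I$ and almost every
\[
s\in T_w(\lambda)-\frac{\lambda^L}{Q_w(\lambda)}E_\lambda,
\]
the parameter $(\lambda,t_1,\dots,t_{m-1},s)$ belongs to $\mathcal G_{3\eps}$.
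\end{lemma}

\begin{proof}
There are $O(n)$ dyadic scales between $\delta$ and $r_0$. By Lemma \ref{lem:flat}, the $L^1(I\times S)$ norms of $X_\delta-X_{r_0}$ are therefore summable in $n$. Thus $X_\delta-X_{r_0}\to0$ almost everywhere in $I\times S$.

We may take $p$ to consist of the first $k$ digits of $p^\infty$. Since $Q_{p^\infty}=0$,
\[
T_f(\lambda)=T_w(\lambda)-\frac{\lambda^L}{Q_w(\lambda)}P_{p^\infty}(\lambda)+O(b^k).
\]
Let $\omega_\lambda$ be the density of the right-hand side without its error term. Then
\[
X_{r_0}(\lambda,\cdot)=\omega_\lambda*\phi_{r_0}+O(b^kr_0^{-2}),
\]
and $b^kr_0^{-2}\to0$. So $X_{r_0}(\lambda,s)\to\omega_\lambda(s)$ at every Lebesgue point of $\omega_\lambda$. It follows that $X_\delta(\lambda,s)\to\omega_\lambda(s)>0$ for almost all $(\lambda,s)$ as in the statement.

Fix such a pair. If every possible $f$ satisfied $|s-T_f(\lambda)|>\delta^{1-\eps}$, the rapid decay of $\phi$ would give $|X_\delta(\lambda,s)|\lesssim\delta$. Hence, for all large $n$, some $f\in\Sigma_n$ has $Q_f(\lambda)\ne0$ and
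\[
\operatorname{dist}(t,f(\lambda)^\perp)\le|s-T_f(\lambda)|\le\delta^{1-\eps}\le D^{-(1-3\eps)n}.\qedhere
\]
\end{proof}

\subsection{The density argument, and the proof of Theorem \ref{thm:main} (2)}\label{sec:density}

For $1\le l\le m$, let $\mathcal O_l$ be the set of $(\lambda,t)$ for which some $v\in\Sigma$ satisfies
\begin{equation}\label{eq:v}
v(\lambda)\cdot t=0,\qquad v_l(0)\ne0,\qquad v_l(\lambda)\ne0.
\end{equation}
This set is $\sigma$-compact. We claim that if the coordinates of $t$ are distinct and strong separation fails, then $(\lambda,t)\in\mathcal O_l$ for some $l$.

For $\lambda<1/2$ this is clear, since $v_l(0)\ne0$ implies $|v_l(\lambda)|\ge1-\lambda/(1-\lambda)>0$. For $\lambda\ge1/2$, choose indices with $t_i<t_l<t_j$. The greedy algorithm gives $c_1,c_2,\ldots\in\{0,1\}$ with $\sum_{n\ge1}c_n\lambda^n=(t_l-t_i)/(t_j-t_i)$. Then
\[
v=(e_l-e_i)+\sum_{n\ge1}c_nx^n(e_i-e_j)
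\]
satisfies \eqref{eq:v}. This proves the claim.

By symmetry and Fubini's theorem, it now suffices to treat $\mathcal O_m$ with $t_1,\dots,t_{m-1}$ fixed and linearly independent over $\Q$. There are only countably many admissible data for which $I$ has rational endpoints. So for almost every $\lambda>1/D'$, the conclusion of Lemma \ref{lem:tube} holds for all such data with $\lambda\in I$. Fix such a $\lambda$, and let $O,G\subset\R$ be the corresponding slices of $\mathcal O_m$ and $\mathcal G_{3\eps}$.

Let $s\in O$, and take $v$ as in \eqref{eq:v}, so that $s=T_v(\lambda)$. There are countably many rational functions with integer Taylor coefficients. After discarding countably many $s$, we may therefore assume that some $v_i/v_m$ is not rational. Let $B$ and $\C$ be given by Lemma \ref{lem:code}. Choose $\alpha\in(1,2)$ with $D'\lambda^\alpha>1$. Then choose $I\ni\lambda$ with rational endpoints, so short that (A3) holds and $v_m$ has no zero near $I$. For all large $L$, the truncation $w=v\bmod x^L$ makes these data admissible.

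By Lemma \ref{lem:tube}, $G$ contains almost all of $T_w(\lambda)-\lambda^LE_\lambda/Q_w(\lambda)$. This set has measure $\gtrsim\lambda^L$ and lies within $O(\lambda^L)$ of $s$, with constants independent of $L$. Thus $G$ has positive upper density at $s$. By the Lebesgue density theorem, $G$ has density zero at almost every point of its complement. We conclude that $\Leb(O\setminus G)=0$, which completes the proof of part (2).

\section{Lower bound in Theorem \ref{thm:main} (3)}\label{sec:lower}

Let $0<\sigma<(\log D)/\tau$, and choose $\gamma>0$ with $\sigma\tau<(1-\gamma)\log D$. Strong separation fails whenever $\lambda>1/m$, and $1/m\ge1/D'$. By Section \ref{sec:typical}, for almost every $\lambda\in(1/m,1)$ we have $(\lambda,t)\in\mathcal G_\gamma$ for almost every $t$. Fix such a $\lambda$.

To each pair $(n,f)$ with $f\in\Sigma_n$ and $f(\lambda)\ne0$, attach the hyperplane $f(\lambda)^\perp$ and the number
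\[
\Upsilon_{n,f}=\tfrac12(1-\lambda)e^{-\tau n}.
\]
For large $n$ we have $\Upsilon_{n,f}^\sigma>D^{-(1-\gamma)n}$, so the hypothesis of Theorem \ref{thm:mtp} holds. Since $|f(\lambda)|\le2/(1-\lambda)$, every $t$ within $\Upsilon_{n,f}$ of $f(\lambda)^\perp$ satisfies $\Delta_n(\lambda,t)\le e^{-\tau n}$. The theorem therefore shows that $\{t\mid(\lambda,t)\in W(\tau)\}$ has infinite $\mathcal H^{m-1+\sigma}$ measure in every ball.

The open set $V$ contains the product of an interval and a ball. By the slicing inequality \cite[Theorem 7.7]{Mattila},
\[
\mathcal H^{m+\sigma}(W(\tau)\cap V)\gtrsim\int^*\mathcal H^{m-1+\sigma}\{t\mid(\lambda,t)\in W(\tau)\cap V\}\dd\lambda=\infty.
\]
Letting $\sigma$ increase to $(\log D)/\tau$ gives the lower bound, and Theorem \ref{thm:main} is proved.

\end{document}
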